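\documentclass[12pt,oneside]{amsproc}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Zo}{\mathbb{Z}}
\newcommand{\Ro}{\mathbb{R}}
\newcommand{\Co}{\mathbb{C}}
\newcommand{\dd}{\partial}
\newcommand{\ca}[1]{\mathcal{#1}}

\newcounter{stmcounter}[section]
\renewcommand{\thestmcounter}{\thesection.\arabic{stmcounter}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[stmcounter]{Theorem}
\newtheorem{prop}[stmcounter]{Proposition}
\newtheorem{lem}[stmcounter]{Lemma}
\newtheorem{cor}[stmcounter]{Corollary}
\newtheorem{probl}[stmcounter]{Problem}
\theoremstyle{definition}
\newtheorem{defin}[stmcounter]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[stmcounter]{Example}
\newtheorem{rem}[stmcounter]{Remark}
\newtheorem{con}[stmcounter]{Construction}

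\begin{document}

\title{Cohomology of manifolds of isospectral arrow and spider matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{matrix spectrum, arrow matrix, tree matrix, torus action, cohomology ring, twin manifold, torsion}

\begin{abstract}
Hermitian arrow matrices of size $n+1$ with a fixed simple spectrum form a $2n$-manifold $M_{\St_n,\lambda}$. Ayzenberg and Buchstaber computed its cohomology for $n=3$. We describe the integral cohomology ring for every $n$ by generators and relations. The generators have degrees $2$, $1$, $5$ and correspond to the faces of the $n$-cube of dimensions $1$, $2$, $3$. There is no torsion, and the Betti numbers have an elementary generating function.

The two closest relatives of this manifold behave differently. The homology of its twin acquires torsion of every order as $n$ grows. For matrices shaped by a spider, that is a star with subdivided rays, we prove a formula of Hochster type. We deduce that the cohomology of an arbitrary finite simplicial complex occurs as a direct summand.
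\end{abstract}

\maketitle

\section{Introduction}\label{secIntro}

Isospectral sets of sparse matrices are a meeting point of linear algebra, integrable systems and the topology of torus actions.

Fix real numbers $\lambda_0<\cdots<\lambda_n$ and a graph $\Gamma$ on the set $\{0,\ldots,n\}$. We write $M_{\Gamma,\lambda}$ for the space of Hermitian matrices with these eigenvalues whose off-diagonal entries vanish outside the edges of $\Gamma$. Diagonal unitary matrices act on it by conjugation. For generic $\lambda$ it is a closed manifold, and the basic topological question is to find its cohomology.

For a path one gets tridiagonal matrices. Here the orbit space is a permutohedron \cite{Tomei}, and the cohomology ring is given by the theorem of Davis and Januszkiewicz \cite{DJ}. Staircase matrices are treated in \cite{ABhess} by means of the Toda flow. These methods stop there: Ayzenberg and Sorokin \cite{AS} proved that for every other pattern the manifold has cohomology in odd degrees. The additive structure is also known for cycles \cite{AyzPer}.

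The first tree which is not a path is a star. The star $\St_n$ with $n$ rays corresponds to \emph{arrow matrices}. Ayzenberg and Buchstaber \cite{AB} showed that $M_{\St_n,\lambda}$ is a smooth $2n$-manifold, and that its orbit space $Q_n$ has the homotopy type of the union $\Sq_{n-1}$ of the cubical faces of a permutohedron. For $n=3$ they found the Betti numbers $(1,1,12,0,12,1,1)$ and described the multiplication. Their method requires the proper faces of $Q_n$ to be acyclic, which fails for all $n\geqslant4$. The problem of the general case goes back to Januszkiewicz. A paper of Gal and Januszkiewicz on it is announced in \cite{AB}; we have not been able to find it. Yu \cite{Yu} expressed the ordinary and equivariant cohomology of manifolds of this kind through the cohomology of faces and of pairs $(Q,\text{union of facets})$. He notes that the equivariant groups had been announced by Januszkiewicz. The cohomology of these pairs is what remains to be found.

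In this paper we compute the ring $H^*(M_{\St_n,\lambda};\Zo)$ for all $n$. In Section \ref{secOrbit} we view $Q_n$ as a space of particles on a line. We prove that each of the pairs above splits cohomologically into products of two kinds of factors: cubical complexes and their Poincar\'e duals. The complex $\Sq_{n-1}$ is a model of the space of $n$ points on a line no three of which coincide. Its homology and cohomology are known from the works of Bj\"orner--Welker \cite{BW}, Baryshnikov \cite{Bar} and Dobrinskaya--Turchin \cite{DT}, and Section \ref{secCubical} gives them in the form we need. The main result is Theorem \ref{thmRing} of Section \ref{secRing}, a presentation of the ring with five families of relations and an explicit additive basis. It implies that the Poincar\'e polynomials $P_n(t)$ of $M_{\St_n,\lambda}$ satisfy
\begin{equation}\label{eqMain}
\sum_{n\geqslant0}P_n(t)\frac{u^n}{n!}=
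\frac{1}{(1+t)e^{-u}+(1+t^{-1})e^{-t^2u}-(1+t+t^{-1})+2tu-(t+t^3)u^2/2}.
\end{equation}

The paper \cite{AB} also introduces the \emph{twin} $X_n$, another $2n$-manifold over $Q_n$. For $n=3$ the two manifolds have the same homology groups, and the Betti numbers of a staircase manifold and of its twin agree as well \cite{ABhess}. In Section \ref{secTwin} we show that the homology of twins can differ: $H_{2k}(X_n;\Zo)$ has an element of order $k$ whenever $n\geqslant 2k+2$.

Section \ref{secSpider} is about spiders, the trees with at most one branch vertex. This is the natural class containing both paths and stars. Theorem \ref{thmHochster} expresses the cohomology of $M_{\Gamma,\lambda}$, for any spider and any simple spectrum, through explicit spaces which do not depend on $\lambda$. Theorem \ref{thmUniversal} shows that these groups are as complicated as the cohomology of arbitrary finite complexes. So the absence of torsion, which holds for paths and stars, is lost already for spiders.

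All coefficients are integral, and $[n]=\{1,\ldots,n\}$.

\section{Orbit space of arrow matrices}\label{secOrbit}

We start with a standard splitting, see \cite{Dav,Yu}.

\begin{con}\label{conSplit}
Let $Y$ be a compact polyhedron with subpolyhedra $G_1,\ldots,G_m$, and put $G_J=\bigcup_{j\in J}G_j$. Let $Z(Y)$ be obtained from $Y\times T^m$ by collapsing the $j$-th circle over $G_j$ for every $j$. Give each circle one vertex and one edge. The cells of $Z(Y)$ are the products of the top cell of $T^J$ with the simplices of $Y$ not lying in $G_J$, and the boundary operator preserves $J$. Hence
\begin{equation}\label{eqSplit}
H^k(Z(Y))=\bigoplus_{J\subseteq[m]}H^{k-|J|}(Y,G_J).
\end{equation}
The same holds in homology and for pairs, naturally in $Y$.

Let $\theta_j$ generate $H^1$ of the $j$-th circle, and let $\theta_J$ be the product of $\theta_j$ over $j\in J$. The $J$-th summand consists of the classes $\alpha\,\theta_J$ with $\alpha\in H^*_c(Y\setminus G_J)$, defined over $Y\setminus G_J$ and extended by zero. In particular, the product of the $J$-th and $J'$-th summands is zero if $J\cap J'\neq\varnothing$.
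\end{con}

An arrow matrix has diagonal entries $a_0,\ldots,a_n$ and entries $b_1,\ldots,b_n$ in the first row. We identify $Q_n$ with the set of matrices in $M_{\St_n,\lambda}$ with all $b_i\geqslant0$. Then $M_{\St_n,\lambda}=Z(Q_n)$ for the subsets $F_i=\{b_i=0\}$. The following is a coordinate form of the gluing of $Q_n$ from truncated cubes found in \cite{AB}.

\begin{con}\label{conParticles}
Call the points $0,1,\ldots,n$ of the line \emph{walls}. A \emph{configuration} consists of $n$ \emph{particles} labelled by $[n]$, whose positions $\mu_1\leqslant\cdots\leqslant\mu_n$ satisfy $k-1\leqslant\mu_k\leqslant k$. When two particles $a,b$ collide at a wall $j$, they also get \emph{shares} $s$ and $1-s$, where $s\in[0,1]$. To define the topology we use coordinates $(\tau,s)$ for any two particles at distance less than $1/2$ from $j$:
\begin{equation}\label{eqChart}
a\text{ is at }j-\tau s,\qquad b\text{ is at }j+\tau(1-s).
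\end{equation}
The domain of these coordinates is a strip homeomorphic to $\Ro\times[0,1]$. The particles collide at $\tau=0$ and pass through each other. A particle is \emph{detached} at $j$ if it sits at $j$, either alone or with share $0$. In \eqref{eqChart}, $a$ is detached for $s=0$ and $b$ is detached for $s=1$.
\end{con}

\begin{prop}\label{propModel}
The space $Q_n$ is homeomorphic to the space of configurations. The particle $i$ is detached at $j$ if and only if $b_i=0$ and $a_i=\lambda_j$.
\end{prop}

\begin{proof}
Put $c_i=b_i^2$. The condition on the spectrum reads
\begin{equation}\label{eqFraction}
\frac{\prod_{j=0}^n(z-\lambda_j)}{\prod_{i=1}^n(z-a_i)}=z-a_0-\sum_{i=1}^n\frac{c_i}{z-a_i}.
\end{equation}
Let $\mu_1\leqslant\cdots\leqslant\mu_n$ be the numbers $a_1,\ldots,a_n$ in increasing order. By interlacing, $\lambda_{k-1}\leqslant\mu_k\leqslant\lambda_k$. Conversely, under these inequalities the left side of \eqref{eqFraction} has simple poles with negative residues. It determines $a_0$ and all $c_i$, except that for $\mu_k=\mu_{k+1}=\lambda_k$ it determines only the sum of the two corresponding $c_i$, and this sum is positive.

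For distinct $\mu_k$ the coefficient at the pole $\mu_k$ equals $\rho_k(1-s_{k-1})s_k$. Here
\[
\rho_k=\frac{\prod_{j\neq k-1,k}|\mu_k-\lambda_j|}{\prod_{|l-k|>1}|\mu_k-\mu_l|},\qquad
s_k=\frac{\lambda_k-\mu_k}{\mu_{k+1}-\mu_k}\quad(0<k<n),
\]
and $1-s_0=\mu_1-\lambda_0$, $s_n=\lambda_n-\mu_n$. The function $\rho_k$ is positive and continuous on the whole interlacing cube. For $\mu_k=\mu_{k+1}$ we have $\rho_k(1-s_{k-1})=\rho_{k+1}s_{k+1}$. So, if $s_k\in[0,1]$ is regarded as a free parameter at a collision, the same formula splits the sum in the ratio $s_k:(1-s_k)$.

We get a continuous bijection onto $Q_n$ from the compact space of configurations with walls at $\lambda_j$. Finally, we move $\lambda_j$ to $j$ by a homeomorphism of the line which is a translation near each $\lambda_j$.
\end{proof}

Thus $Q_n$ is a connected manifold with boundary $F_{[n]}$. The form $d\mu_1\wedge\cdots\wedge d\mu_n$ orients it consistently across the collisions, because the Jacobian of $(\mu_j,\mu_{j+1})$ with respect to $(\tau,s)$ equals $|\tau|$. For a finite set $S$ we write $Q_S$ for the same space with particles labelled by $S$.

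\begin{con}
Two particles form a \emph{symmetric pair} if they have the form \eqref{eqChart} with $s=1/2$ and $|\tau|<1$. Let $\Sq_S\subset\Int Q_S$ consist of the configurations in which every particle is either at the midpoint of its interval or in a symmetric pair. This is a cubical complex. Its cells are the words in \emph{letters} $a$ and \emph{pairs} $(ab)$ which use every element of $S$ once. The edge $(ab)$ joins $ab$ to $ba$. In the notation of \cite{AB}, $\Sq_{[n]}=\Sq_{n-1}$.

Fix $J\subseteq[n]$. We call the particles of $J$ \emph{open} and the others \emph{closed}. Let $Z_J$ be the closed subset of $Q_n\setminus F_J$ in which every closed particle is at a midpoint or in a symmetric pair with another closed particle. In $Z_J$ an open particle never meets a closed one. Therefore
\begin{equation}\label{eqRuns}
Z_J=\bigsqcup\ \Bigl(\prod_{S\text{ open}}\Int Q_S\times\prod_{S\text{ closed}}\Sq_S\Bigr).
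\end{equation}
The union is over the ordered partitions of $[n]$ into nonempty \emph{runs} $S$ which consist alternately of open and of closed particles.
\end{con}

\begin{prop}\label{propRuns}
The restriction $H^*_c(Q_n\setminus F_J)\to H^*_c(Z_J)$ is an isomorphism.
\end{prop}

\begin{proof}
Filter $Q_n\setminus F_J$ by the closed sets on which at least $k$ particles are at midpoints. The difference of two consecutive sets is a disjoint union of strata. A stratum records which particle is at each occupied midpoint, and which particles are at distance less than $1/2$ from each wall. It is a product over the walls, and so is its intersection with $Z_J$. The factors are as follows.
\[
\begin{array}{l|c|c}
\text{particles near the wall}&\text{in }Q_n\setminus F_J&\text{in }Z_J\\ \hline
\text{none}&\text{point}&\text{point}\\
\text{one open}&(0,1/2)&(0,1/2)\\
\text{one closed}&{[0,1/2)}&\varnothing\\
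\text{two open}&\Ro\times(0,1)&\Ro\times(0,1)\\
\text{one open, one closed}&\Ro\times(0,1]&\varnothing\\
\text{two closed}&\Ro\times[0,1]&\Ro\times\{1/2\}
\end{array}
\]
In each row the restriction is an isomorphism on $H^*_c$. The K\"unneth formula and the five lemma finish the proof.
\end{proof}

For $J=\varnothing$ we see that the inclusion $\Sq_S\subset Q_S$ is a homology equivalence. Poincar\'e duality then gives
\begin{equation}\label{eqPD}
H^k_c(\Int Q_S)\cong H_{|S|-k}(\Sq_S).
\end{equation}

\section{Homology of the cubical complex}\label{secCubical}

Let $S$ be a linearly ordered set. We abbreviate $I\cup\{a\}$ to $Ia$.

\begin{con}\label{conOmega}
The complex $\Sq_{\{a,b,c\}}$ is a hexagon. We denote this cycle by $[abc]$ and call it a \emph{bracket}. A word in letters and brackets which uses every element of $S$ once defines a torus in $\Sq_S$, hence a homology class up to sign. The word is \emph{normal} if no letter is immediately followed by a smaller letter, or by a bracket all of whose entries are smaller.

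For $I\subset S$ and distinct $a,b\notin I$, let $\Sigma_{I,ab}\subset Q_S$ be the set on which $a$ and $b$ collide and $I$ is the set of particles to the left of them. It is a hypersurface $\tau=0$ with a product neighbourhood. We coorient it from the side where $a$ is to the left of $b$ to the other side. This defines a class $\omega_{I,ab}=-\omega_{I,ba}\in H^1(Q_S)$.

Let $S$ be written as a sequence $D_0,\{a_1,b_1\},D_1,\ldots,\{a_r,b_r\},D_r$ of pairs and possibly empty sets, called \emph{gaps}. The corresponding monomial is $\prod_k\omega_{I_k,a_kb_k}$, where $I_k$ is the union of all terms before the $k$-th pair. It takes the value $\pm1$ on the cubes obtained by ordering each gap, and $0$ on all other cubes. The $k$-th pair is \emph{normal} if $D_{k-1}$ contains an element greater than both $a_k$ and $b_k$. The monomial is \emph{normal} if all its pairs are normal.
\end{con}

The next statement is the case $k=3$ of the results of Baryshnikov and Dobrinskaya--Turchin on no-$k$-equal spaces, see \cite[Sections 3, 4]{DT}. We prove it directly for the cubical complex.

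\begin{prop}\label{propBases}
The normal words form a basis of $H_*(\Sq_S)$, and the normal monomials form a basis of $H^*(\Sq_S)$. The exponential generating function $F(u,t)$ of the Poincar\'e polynomials is given by
\[
1/F(u,t)=(1+t)e^{-u}-t(1-u+u^2/2).
\]
\end{prop}

\begin{proof}
The \emph{leading permutation} of a cell is obtained by writing each of its pairs in decreasing order. Filter the chain complex by the lexicographic order of leading permutations. The cells with a given leading permutation correspond to the sets of pairwise nonadjacent descents. So the graded piece is a tensor product over the maximal decreasing segments of the permutation. A segment of length $l$ contributes the augmented chain complex of the independence complex of the path on $1,\ldots,l-1$.

The vertices $3,6,\ldots$ can be deleted in turn without changing the homotopy type, since at each step the link of the vertex is a cone (cf.\ \cite{Koz}). What remains is a cone if $l\equiv2\pmod 3$. Otherwise it is the join of the $0$-spheres $\{1,2\},\{4,5\},\ldots$. Thus a graded piece has nonzero homology exactly when every segment can be cut into triples followed by at most one letter. In this case its homology is $\Zo$, generated by the leading term of the word with brackets on these triples. The words obtained in this way are exactly the normal ones. They are cycles, so the spectral sequence of the filtration degenerates and they form a basis.

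In a normal word $w$ replace each bracket with entries $c>b>a$ by the letter $c$ followed by the pair $(ba)$. This gives a bijection $w\mapsto m(w)$ onto the normal monomials. Among the cubes on which $m(w)$ is nonzero, the one with increasing gaps has the strictly smallest leading permutation, and this is the leading permutation of $w$. Hence the matrix $\langle m(w),w'\rangle$ is triangular with $\pm1$ on the diagonal.

A normal word is a sequence of blocks followed by an increasing string of letters. A block is an increasing string of letters followed by a bracket which contains the maximum of the block. There are $\binom{k-1}{2}$ blocks on a set of $k\geqslant3$ elements. So $F=e^u/\bigl(1-t\sum_{k\geqslant3}\binom{k-1}{2}u^k/k!\bigr)$, which is the stated formula.
\end{proof}

\section{Cohomology ring of $M_{\St_n,\lambda}$}\label{secRing}

A \emph{face} of the $n$-cube is a pair $(I,S)$ of disjoint subsets of $[n]$. Its vertices are the sets between $I$ and $I\cup S$. We say that $(I,S)$ \emph{precedes} $(I',S')$ if $I\cup S\subseteq I'$. Two faces are \emph{comparable} if one of them precedes the other.

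\begin{defin}
Let $\ca{R}_n$ be the graded commutative ring with generators
\[
\begin{array}{lll}
x_{I,a}&\text{of degree }2&\text{for every edge }(I,\{a\}),\\
\omega_{I,ab}=-\omega_{I,ba}&\text{of degree }1&\text{for every square }(I,\{a,b\}),\\
y_{I,S}&\text{of degree }5&\text{for every face }(I,S)\text{ with }|S|=3,
\end{array}
\]
and the following relations.
\begin{enumerate}
\item[(R1)] The product of two generators with incomparable faces is zero, unless one face is a square and the other is a $3$-face containing it. This includes the square of each generator.
\item[(R2)] For every $3$-face $(I,S)$ and every ordering $a,b,c$ of $S$,
\[
\omega_{I,ab}\,y_{I,S}=-\omega_{Ic,ab}\,y_{I,S}=x_{I,a}\,x_{Ia,b}\,x_{Iab,c}.
\]
\item[(R3)] For every edge $(I,\{a\})$,
\[
\sum_{b\notin Ia}\omega_{I,ab}+\sum_{b\in I}\omega_{I\setminus b,\,ba}=0.
\]
\item[(R4)] For every square $(I,\{a,b\})$,
\[
x_{I,a}\,x_{Ia,b}+x_{I,b}\,x_{Ib,a}=0.
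\]
\item[(R5)] For every $4$-face $(I,S)$,
\[
\sum_{d\in S}\bigl(x_{I,d}\,y_{Id,\,S\setminus d}+y_{I,\,S\setminus d}\,x_{I\cup S\setminus d,\,d}\bigr)=0.
\]
\end{enumerate}
\end{defin}

A \emph{chain monomial} is a product of generators in which each face precedes the next one. It determines an ordered partition of $[n]$ into runs, as follows. An open run is formed by a maximal string of generators $x$, $y$ in which each face starts at the vertex where the previous one ends. Such a string is a word in letters and brackets. The remaining nonempty stretches of the chain from $\varnothing$ to $[n]$ are the closed runs. Each of them carries a monomial in the $\omega$'s, possibly equal to $1$. We call a chain monomial \emph{normal} if all these words and monomials are normal. Monomials which differ only by sign are not distinguished.

\begin{thm}\label{thmRing}
For every $n$ and every simple spectrum there is an isomorphism of graded rings $H^*(M_{\St_n,\lambda};\Zo)\cong\ca{R}_n$. The normal chain monomials form a basis of this ring over $\Zo$.
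\end{thm}

\begin{proof}
Write $M=M_{\St_n,\lambda}$. We construct the generators, check the relations, and then compare the two rings on normal monomials.

\emph{Generators.} The classes $\omega_{I,ab}$ are pulled back from $Q_n$. For the others, put
\[
\ca{N}_S=H^*_c(\Int Q_S)\,\theta_S\subset H^*_c(\Int Q_S\times T^S).
\]
This is a module over $H^*(Q_S)$. Placing two configurations side by side gives an open embedding $\Int Q_S\times\Int Q_{S'}\to\Int Q_{S\sqcup S'}$. Cross product followed by extension by zero defines an associative product $*\colon\ca{N}_S\otimes\ca{N}_{S'}\to\ca{N}_{S\sqcup S'}$. Under \eqref{eqPD} it corresponds, up to sign, to the concatenation of words.

For a face $(I,S)$ let $O(I,S)\subset Q_n$ be the following open set. The particles of $I$ occupy the first $|I|$ intervals, those of $S$ occupy the next $|S|$ intervals, and no particle of $S$ is detached or lies at one of the walls $|I|$, $|I|+|S|$. Then $O(I,S)\cong Q_I\times\Int Q_S\times Q_{[n]\setminus(I\cup S)}$. So the preimage of $O(I,S)$ in $M$ maps properly to $\Int Q_S\times T^S$. Pulling back and extending by zero we get $e_I\colon\ca{N}_S\to H^*(M)$. By construction
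\begin{equation}\label{eqLocal}
e_I(\gamma)\,e_{I\cup S}(\gamma')=e_I(\gamma*\gamma'),\qquad
\omega_{I\cup I',ab}\,e_I(\gamma)=e_I(\omega_{I',ab}\,\gamma)\quad\text{for }I'ab\subseteq S.
\end{equation}

Let $x_a\in\ca{N}_{\{a\}}$ be the orientation class $d\mu\,d\theta_a$ of the cylinder. Both $x_a*x_b$ and $x_b*x_a$ are products of the orientation class $d\mu_1d\mu_2$ of the connected surface $\Int Q_{\{a,b\}}$ with the classes $\theta_a$, $\theta_b$, taken in opposite orders. Hence
\begin{equation}\label{eqAnti}
x_a*x_b=-x_b*x_a.
\end{equation}

The sum of hypersurfaces in (R3) is the cooriented boundary of the region where $I$ is the set of particles to the left of $a$. So (R3) holds in every $Q_S$. For $S=\{a,b,c\}$ it shows that the generator $\omega_{\varnothing,ab}$ of $H^1(Q_S)\cong\Zo$ is skew-symmetric in $a,b,c$, and that $\omega_{c,ab}=-\omega_{\varnothing,ab}$. By \eqref{eqAnti} and Poincar\'e duality there is a unique class $y_S\in\ca{N}_S$ of degree $5$ with
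\begin{equation}\label{eqY}
\omega_{\varnothing,ab}\,y_S=-\omega_{c,ab}\,y_S=x_a*x_b*x_c
\end{equation}
for all orderings of $S$. It is dual to the bracket $\pm[abc]$. We set $x_{I,a}=e_I(x_a)$ and $y_{I,S}=e_I(y_S)$.

\emph{Relations.} We have already seen (R3). Relations (R4) and (R2) follow from \eqref{eqLocal}--\eqref{eqY}.

Consider (R1). Two generators of types $x$, $y$ with $S\cap S'\neq\varnothing$ have zero product by Construction \ref{conSplit}. If $S\cap S'=\varnothing$, then $O(I,S)$ meets $O(I',S')$ only for comparable faces. The hypersurface $\Sigma_{I',ab}$ meets $O(I,S)$ only if the faces are comparable or the square lies in $(I,S)$. Two different hypersurfaces meet only for comparable squares. Finally, $\omega_{I,ab}^2=0$, since this class is pulled back from a circle.

For (R5) let $S=\{a,b,c,d\}$ and $\gamma=\sum_{i\in S}(x_i*y_{S\setminus i}+y_{S\setminus i}*x_i)\in\ca{N}_S$. The $\omega$'s span $H^1(Q_S)$, and there is no torsion. So by Poincar\'e duality it is enough to check that they annihilate $\gamma$. For each $\omega$, all but two terms of $\gamma$ are killed for the reason of supports. Omitting the sign $*$, we get
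\begin{align*}
\omega_{\varnothing,ab}\,\gamma&=\omega_{\varnothing,ab}\,(y_{abc}x_d+y_{abd}x_c)=x_ax_bx_cx_d+x_ax_bx_dx_c,\\
\omega_{c,ab}\,\gamma&=\omega_{c,ab}\,(y_{abc}x_d+x_cy_{abd})=-x_ax_bx_cx_d+x_cx_ax_bx_d,\\
\omega_{cd,ab}\,\gamma&=\omega_{cd,ab}\,(x_cy_{abd}+x_dy_{abc})=-x_cx_ax_bx_d-x_dx_ax_bx_c.
\end{align*}
All three vanish by \eqref{eqAnti}. Thus $\gamma=0$, and we have a homomorphism $\ca{R}_n\to H^*(M)$.

\emph{Normal monomials map to a basis.} Let $J$ be the union of the open runs of a chain monomial. Its image lies in the $J$-th summand of \eqref{eqSplit}. The restriction of this class to $Z_J$ is supported on the single component of \eqref{eqRuns} given by the runs of the monomial. On this component it is, up to sign, a cross product. The factor of an open run is the dual \eqref{eqPD} of its word, and the factor of a closed run is its monomial in the $\omega$'s. The claim follows from Propositions \ref{propRuns}, \ref{propBases} and the K\"unneth formula.

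\emph{Normal monomials span $\ca{R}_n$.} A monomial with two incomparable faces is zero by (R1), or can be rewritten by (R2) with fewer factors $y$. So chain monomials span, and we normalize their runs one at a time.

Order the words of an open run lexicographically, with brackets preceding letters. A letter followed by a smaller letter can be rewritten by (R4). A letter followed by a bracket with smaller entries can be rewritten by (R5). In both cases only smaller words appear, so the process ends with normal words.

In a closed run, let $\omega_{I,ab}$ with $a<b$ be a pair which is not normal. Let $D$ and $D'$ be the gaps before and after it, so all elements of $D$ are less than $b$. Multiply (R3) for the edge $(Ib,\{a\})$ by the other factors of the monomial. This edge lies in none of their faces, so the exception in (R1) does not occur. The terms which survive are
\[
\omega_{I,ba},\qquad \omega_{Ib\setminus e,\,ea}\quad(e\in D),\qquad \omega_{Ib,\,ag}\quad(g\in D').
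\]
The first is the original pair. In the terms of the second kind the pair keeps its position and becomes normal, because $b$ has moved to the gap before it; the other pairs and gaps do not change. In the terms of the third kind the pair moves to the right. So each step either increases the sum of the positions of the pairs, or preserves it and decreases the number of pairs which are not normal. The process terminates.

A spanning set of $\ca{R}_n$ is mapped to a basis of $H^*(M)$. Hence the homomorphism is bijective.
\end{proof}

\begin{cor}\label{corBetti}
The cohomology of $M_{\St_n,\lambda}$ is torsion free, and its Poincar\'e polynomial is given by \eqref{eqMain}. The total Betti number is asymptotic to $C\,n!\,u_0^{-n}$, where $C>0$ and $u_0\approx0.625$ is the least positive root of $4e^{-u}=3-2u+u^2$.
\end{cor}

\begin{proof}
Closed runs are counted by $F=F(u,t)$. An open run with $m$ elements and $r$ brackets has degree $2m-r$, so open runs are counted by $\widetilde F=F(t^2u,t^{-1})$. Alternating sequences of nonempty runs of the two kinds are counted by $1/(1/F+1/\widetilde F-1)$. This is \eqref{eqMain}.

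At $t=1$ the series equals $F/(2-F)$. The series $F(u,1)$ has positive coefficients and tends to infinity at its radius of convergence. So the solution $u_0>0$ of $F(u,1)=2$ is a simple pole of $F/(2-F)$, and it is the only singularity in the disc $|u|\leqslant u_0$.
\end{proof}

\begin{ex}
The first Betti vectors are
\[
\begin{array}{ll}
n=2:&(1,0,4,0,1),\\
n=3:&(1,1,12,0,12,1,1),\\
n=4:&(1,7,32,8,84,8,32,7,1),\\
n=5:&(1,31,80,110,460,80,460,110,80,31,1).
\end{array}
\]
The second line is the result of \cite{AB}. In each line the Euler characteristic is $(n+1)!$, the number of diagonal matrices.
\end{ex}

\begin{rem}
It is shown in \cite{AS} that for $n\geqslant3$ a Morse--Smale flow on $M_{\St_n,\lambda}$ without closed orbits must have equilibria other than the diagonal matrices. By Corollary \ref{corBetti} and the Morse inequalities, the diagonal matrices can form only an exponentially small fraction of the equilibria.
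\end{rem}

\begin{rem}
The manifold of real symmetric arrow matrices has cohomology $\bigoplus_JH^*(Q_n,F_J)$, see \cite{Dav,Yu}. So it is torsion free too, and its Poincar\'e polynomials are obtained by taking $\widetilde F=F(tu,t^{-1})$ in the proof above.
\end{rem}

\section{Torsion in the twin manifold}\label{secTwin}

Let $\Lambda=\diag(\lambda_0,\ldots,\lambda_n)$. The twin $X_n$ is the manifold of tuples of pairwise orthogonal lines $L_0,\ldots,L_n\subset\Co^{n+1}$ such that $\Lambda L_i\subset L_0\oplus L_i$ for $i\neq0$, see \cite{AB}. Denote by $G_j\subset Q_n$ the set on which some particle is detached at the wall $j$.

\begin{lem}\label{lemTwin}
The manifold $X_n$ is obtained from $Q_n\times T^{n+1}$ by factoring out the diagonal circle and collapsing the $j$-th circle over $G_j$, for $j=0,\ldots,n$.
\end{lem}

\begin{proof}
The pairs $(A,U)$ with $A\in Q_n$, $U$ unitary and $UAU^{-1}=\Lambda$ form a principal $T^{n+1}$-bundle over $Q_n$. It comes from the eigenline bundles of $A$, which are complexifications of real line bundles. Their Chern classes have order at most $2$, hence vanish by Proposition \ref{propBases}. So the bundle is trivial.

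Taking the lines spanned by the columns of $U$, we get a surjection onto $X_n$. It identifies $(A,U)$ with $(A,UD)$ for the diagonal unitary matrices $D$ commuting with $A$. These matrices are generated by scalars and by the circles of the detached particles. If $i$ is detached at $j$, the $i$-th column of $U$ lies on the $j$-th coordinate axis. Then the $i$-th circle acts on the right as the $j$-th circle acts on the left.
\end{proof}

\begin{con}
Let $N>k\geqslant2$, and let $J$ be the set of the last $k$ walls of $Q_N$. For $S\subset[N]$ with $|S|=k-1$, put the particles outside $S$ at the midpoints of the first $N-k+1$ intervals. Let the particles of $S$ run over $Q_S$ in the remaining intervals. The boundary of this oriented manifold lies in $G_J$, so we get a class $\xi_S\in H_{k-1}(Q_N,G_J)$. It does not depend on the order of the fixed particles, because the cubical complexes are connected.
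\end{con}

\begin{lem}\label{lemXi}
If $m\xi_S=0$, then $k$ divides $m$. If $N\geqslant2k-1$, then $\xi_S$ has finite order.
\end{lem}

\begin{proof}
Put $r=N-k+1$. The hypersurface $C=\{\mu_r=r-1/2\}$ cuts $Q_N$ into the parts $Q^-$ and $Q^+$, where $\mu_r\leqslant r-1/2$ and $\mu_r\geqslant r-1/2$ respectively.

In $Q^-$ there are no collisions at the wall $r$. Forgetting the first $r$ particles, we get a map $(Q^-,G_J)\to\bigsqcup_{|S|=k-1}(Q_S,\dd Q_S)$. The sum of the coefficients of the fundamental classes defines $\varepsilon\colon H_{k-1}(Q^-,G_J)\to\Zo$, and $\varepsilon(\xi_S)=1$.

In $Q^+$ there are no collisions at the wall $r-1$. So $Q^+=\bigsqcup_{|R|=k}Q_{[N]\setminus R}\times Q_R^+$, where $Q_R^+$ is the part of $Q_R$ with the first particle in the right half of its interval. It is a connected oriented $k$-manifold whose boundary is cut out by $G_J\cup C$. The part of the boundary in $C$ consists of the $k$ manifolds $Q_{R\setminus i}$, $i\in R$, and they enter with the same sign.

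If $m\xi_S=0$ in $H_{k-1}(Q_N,G_J)$, then by excision $m\xi_S=\dd c$ in $H_{k-1}(Q^-,G_J)$ for some $c\in H_k(Q^+,G_J\cup C)$. The number $\varepsilon(\dd c)$ depends only on the projection of $c$ to the manifolds $Q_R^+$. This projection is a combination of fundamental classes, each of which contributes $\pm k$. Hence $k$ divides $m$.

The same fundamental classes give the relations $\sum_{i\in R}\xi_{R\setminus i}=0$ for all $k$-subsets $R$. For $N\geqslant2k-1$, the inclusion matrix of $(k-1)$-subsets in $k$-subsets of $[N]$ has rank $\binom{N}{k-1}$ over $\mathbb{Q}$, see \cite{Got}. So all $\xi_S$ are torsion classes.
\end{proof}

\begin{thm}\label{thmTwin}
For $k\geqslant2$ and $n\geqslant2k+2$ the group $H_{2k}(X_n;\Zo)$ contains an element of order $k$. In particular, for $n\geqslant6$ the manifolds $X_n$ and $M_{\St_n,\lambda}$ have different homology.
\end{thm}

\begin{proof}
Let $Q'=\{\mu_1\geqslant1/2\}$ and $B=\{\mu_1=1/2\}$. The set $Q'$ misses $G_0$, so over $Q'$ we can use the diagonal circle to cancel the $0$-th one. By Lemma \ref{lemTwin}, the part of $X_n$ over $Q'$ is $Z(Q')$ for the subsets $G_1,\ldots,G_n$. By excision the natural map $H_*(Z(Q'))\to H_*(Z(Q'),Z(B))$ factors through $H_*(X_n)$.

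Let $J$ be the set of the last $k$ walls. In view of \eqref{eqSplit}, it suffices to find a torsion class $\zeta\in H_k(Q',G_J)$ whose image in $H_k(Q',G_J\cup B)$ has order divisible by $k$.

Take $\zeta=[123]\times\xi_S$, where $\xi_S$ is formed by the particles $4,\ldots,n$. Since $n-3\geqslant2k-1$, this is a torsion class. The hypersurface $\Sigma_{\varnothing,12}\cong[0,1]\times Q_{\{3,\ldots,n\}}$ is disjoint from $B$ and has a product neighbourhood compatible with $G_J$. Intersection with it defines a homomorphism
\[
H_k(Q',G_J\cup B)\to H_{k-1}(Q_{\{3,\ldots,n\}},G_J).
\]
The hexagon $[123]$ crosses this hypersurface once, so $\zeta$ goes to $\pm\xi_S$. The order of this class is divisible by $k$ by Lemma \ref{lemXi}.
\end{proof}

\section{Spider matrices}\label{secSpider}

A \emph{spider} $\Gamma$ is a tree obtained by attaching paths, called \emph{legs}, to a central vertex. Let the leg $\alpha$ have $\ell_\alpha$ edges, with $\sum\ell_\alpha=n$. Let $Q_\Gamma\subset M_{\Gamma,\lambda}$ be the set of matrices with nonnegative off-diagonal entries, and let $F_e\subset Q_\Gamma$ be the set on which the entry at the edge $e$ vanishes. As for any tree, $M_{\Gamma,\lambda}=Z(Q_\Gamma)$ for these subsets.

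We use Tomei's theorem \cite{Tomei}. The real symmetric tridiagonal matrices with a given simple spectrum and nonnegative off-diagonal entries form a space homeomorphic to a permutohedron. Its faces are obtained by prescribing a splitting into diagonal blocks together with the spectra of the blocks.

\begin{con}
Paint the particles of $Q_n$ so that $\ell_\alpha$ of them have colour $\alpha$. Let $Y$ be the quotient of $Q_n$ obtained by forgetting the labels within each colour, and the shares in collisions of equal colours. For $y\in Y$ let $D_\alpha(y)$ be the set of walls at which a particle of colour $\alpha$ is detached or two such particles collide.

For a set $J$ of edges of $\Gamma$, let $J_\alpha$ be the set of all $m$ such that the edge cutting off the last $m$ vertices of the leg $\alpha$ belongs to $J$. Let $Y_J$ be the space of tuples $(y,(h_\alpha))$, where $y\in Y$ and the \emph{heights} $h_\alpha\colon\{0,\ldots,n\}\to[0,\infty)$ satisfy two conditions:
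\begin{itemize}
\item $h_\alpha$ vanishes outside $D_\alpha(y)$;
\item every nonempty \emph{upper set} $\{j\mid h_\alpha(j)\geqslant c\}$, $c>0$, has its cardinality in $J_\alpha$.
\end{itemize}
The space $Y_J$ does not depend on $\lambda$.
\end{con}

\begin{thm}\label{thmHochster}
For every spider $\Gamma$ and every simple spectrum $\lambda$,
\[
H^k(M_{\Gamma,\lambda})\cong\bigoplus_J H_c^{k-|J|}(Y_J).
\]
\end{thm}

\begin{proof}
A point of $Y$ is recorded by the polynomials $\chi_\alpha=\prod(z-a_i)$ and $\chi_\alpha f_\alpha$, where $f_\alpha=\sum c_i/(z-a_i)$ and $i$ runs over the particles of colour $\alpha$. For $A\in Q_\Gamma$, let $A_\alpha$ be the block of the leg $\alpha$ and let $b_\alpha$ be the entry joining it to the centre. Put
\[
\chi_\alpha=\det(z-A_\alpha),\qquad f_\alpha=b_\alpha^2\bigl((z-A_\alpha)^{-1}\bigr)_{11}.
\]
Diagonalizing the legs turns $A$ into an arrow matrix with the same spectrum and the same $\chi_\alpha$, $f_\alpha$. So we get a continuous map $\pi\colon Q_\Gamma\to Y$.

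The Stieltjes continued fraction of $f_\alpha$ recovers the leg up to its first vanishing edge. The rest of the leg is an arbitrary nonnegative tridiagonal matrix. Its eigenvalues are the roots of $\chi_\alpha$ which remain after removing the poles of $f_\alpha$, that is, the numbers $\lambda_j$ with $j\in D_\alpha(y)$. Hence $\pi$ is onto, and $\pi^{-1}(y)$ is a product of permutohedra.

For a set $R$ of walls with $|R|\in J_\alpha$, let $F_{\alpha,R}\subset Q_\Gamma$ be the set on which the last $|R|$ vertices of the leg $\alpha$ split off with spectrum $\{\lambda_j\mid j\in R\}$. The union of these sets is $F_J$. Let $Q_J$ be the space of tuples $(A,(h_\alpha))$ such that $(\pi(A),(h_\alpha))\in Y_J$ and $A\in F_{\alpha,R}$ for every nonempty upper set $R$ of every $h_\alpha$.

For given $A$ and $\alpha$, the sets $R$ with $A\in F_{\alpha,R}$ form a chain, and the possible $h_\alpha$ are the nonnegative combinations of their indicator functions. So the fibre of $Q_J\to Q_\Gamma$ is a point over $A\notin F_J$, and a closed orthant of positive dimension over $A\in F_J$. Such an orthant has $H^*_c=0$. Therefore $H^*_c(Q_J)\cong H^*(Q_\Gamma,F_J)$.

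The projection $Q_J\to Y_J$ is proper and onto, and its fibres are faces of products of permutohedra. By the Vietoris--Begle theorem it induces an isomorphism on $H^*_c$. It remains to apply \eqref{eqSplit}.
\end{proof}

\begin{thm}\label{thmUniversal}
For every finite simplicial complex $K$ there are a spider $\Gamma$ and an integer $d$ such that $\widetilde H^i(K;\Zo)$ is a direct summand of $H^{i+d}(M_{\Gamma,\lambda};\Zo)$ for all $i$ and all simple spectra $\lambda$.
\end{thm}

\begin{proof}
After barycentric subdivision, $K$ is the complex of independent sets of a graph $\ca{G}$. If $\ca{G}$ has an isolated vertex, then $K$ is a cone and there is nothing to prove. So we assume there is none. A \emph{flag} is a pair $g=(v,e)$ of a vertex and an incident edge of $\ca{G}$. Let $m$ be the number of flags.

\emph{The spider.} Take a leg $\alpha_v$ of length $\deg v$ for each vertex $v$, and a leg $\beta_e$ of length $2$ for each edge $e$. Add $3m$ \emph{neutral} legs and $m-1$ \emph{separating} legs, all of length $1$. Let $J$ consist of the central edge of each $\alpha_v$, the outer edge of each $\beta_e$, and the separating legs. In $Y_J$, the height of $\alpha_v$ can be nonzero only when $D_{\alpha_v}$ has $\deg v$ elements, and then it is constant on $D_{\alpha_v}$. The height of $\beta_e$ is supported on at most one wall.

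Let $Y'\subset Y_J$ be the open set on which no separating particle is detached. Forgetting the heights of the separating particles maps the complement onto a space with closed orthants of positive dimension as fibres. So $H_c^*(Y')=H_c^*(Y_J)$.

Divide the line into $m$ \emph{chambers} of five intervals each, indexed by the flags, with one interval between consecutive chambers. Assign to the chamber $g=(v,e)$ a particle of colour $\alpha_v$, a particle of colour $\beta_e$ and three neutral particles. Assign the separating particles to the intervals between the chambers. Let $O\subset Y'$ be the open set on which the particles are distributed in this way and no separating particle is at a wall. Each chamber carries a copy of $Q_5$.

\emph{A square in each chamber.} Number the walls of a chamber by $0,\ldots,5$. Let $p$ and $q$ be the positions of its particles of colours $\alpha_v$ and $\beta_e$. Let $\Box$ be the boundary of the square $[-1,1]^2$, with $V$ the union of its vertical sides and $W$ the union of its horizontal sides. The numbers $p$, $q$ cannot both lie in $(2,3)$. So, truncating $2p-5$ and $2q-5$ to $[-1,1]$, we get a map $\psi\colon Q_5\to\Box$. It takes values in $V$ when the first particle is detached, and in $W$ when the second one is.

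Define a loop $\gamma\colon\Box\to Q_5$ as follows. Two neutral particles stay at $1/2$ and $9/2$, and the third one starts at $7/2$. Along the four sides, $(p,q)$ moves as
\[
(2,3)\to(2,1)\to(4,1)\to(4,3)\to(2,3),
\]
and the particle which stands still is detached. In the second move the third neutral particle is exchanged with the moving one and goes to $5/2$. In the third move it is exchanged again and goes to $3/2$. At the end of the fourth move it returns to $7/2$, passing through both detached particles. The composition $\psi\gamma$ maps each side of $\Box$ to itself. Hence it is homotopic to the identity through such maps.

Let $N$ be the space of tuples $(w_g,h_g,h_v)$, indexed by the flags $g$ and the vertices $v$, with $w_g\in\Box$ and $h_g,h_v\geqslant0$, such that
\begin{itemize}
\item $h_v>0$ implies $w_g\in V$ for all flags $g$ at $v$;
\item $h_g>0$ implies $w_g\in W$;
\item $h_gh_{g'}=0$ for the two flags of any edge.
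\end{itemize}
Apply $\gamma$ and $\psi$ in every chamber. We identify $h_v$ with the height of $\alpha_v$, and $h_g$ with the height of $\beta_e$ in the chamber $g$. This gives proper maps
\[
N\times(0,1)^{m-1}\to O\to N\times(0,1)^{m-1},
\]
whose composition is properly homotopic to the identity. The first map is also proper as a map to $Y'$. Indeed, on its image the neighbours of the separating particles stay at midpoints, so a separating particle which reaches a wall is detached. Thus the identity of $H_c^*(N\times(0,1)^{m-1})$ factors through $H_c^*(O)\to H_c^*(Y')$. By Theorem \ref{thmHochster}, a shift of $H^*_c(N)$ is a direct summand of $H^*(M_{\Gamma,\lambda})$.

\emph{Cohomology of $N$.} We use the cellular chain complex of $N$ with closed supports, whose dual computes $H_c^*(N)$. Each height contributes a vertex and an open ray, $\eta_v$ or $\eta_g$. In the chain complex of $\Box$, let $\kappa$ be the alternating sum of the corners, $\sigma$ the difference of the vertical sides, and $\rho$ the difference of the horizontal sides. We orient them so that $\dd\sigma=\dd\rho=\kappa$. The subcomplex $E=\langle\kappa,\sigma,\rho\rangle$ has a complement, spanned by the left side, the bottom side and their three corners. This splitting is compatible with $V$ and $W$. Keeping $E$ in every factor, we get a direct summand $\ca{C}$ of the chain complex of $N$.

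For a set $U$ of flags at $v$, put
\[
E_g=E,\quad E_g'=\langle\kappa,\sigma\rangle\quad\text{for }g\notin U;\qquad
E_g=E\oplus\langle\kappa\eta_g,\rho\eta_g\rangle,\quad E_g'=\langle\kappa,\sigma,\kappa\eta_g\rangle\quad\text{for }g\in U.
\]
Let $C_v(U)=\bigotimes E_g\oplus\bigl(\bigotimes E'_g\bigr)\eta_v$, the products being over all flags at $v$. This is the cone of the inclusion $\bigotimes E'_g\to\bigotimes E_g$. Then
\[
\ca{C}=\sum_U\bigotimes_vC_v(U_v),
\]
where $U$ runs over the sets containing at most one flag of each edge, and $U_v$ is the part of $U$ at $v$.

The homology of $E_g$ is $\Zo$, generated by $\sigma-\rho$. The complex $E_g'$ is acyclic for $g\notin U$, and $E'_g\to E_g$ is a quasi-isomorphism for $g\in U$. So $C_v(U)$ is acyclic if $U$ contains all flags at $v$. Otherwise its homology is $\Zo$, generated by $z_v=\bigotimes(\sigma-\rho)$. In the acyclic case choose $z_v'$ with $\dd z_v'=z_v$. Define $C_v'(U)=\langle z_v,z'_v\rangle$ in this case, and $C_v'(U)=\langle z_v\rangle$ otherwise. The inclusions $C'_v(U)\subset C_v(U)$ are quasi-isomorphisms.

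In each of the two families $\bigotimes_vC_v(U_v)$ and $\bigotimes_vC'_v(U_v)$, the complexes are spanned by subsets of a common basis, and intersection of sets $U$ corresponds to intersection of complexes. By Mayer--Vietoris induction, $\ca{C}$ is quasi-isomorphic to $\sum_U\bigotimes_vC_v'(U_v)$. A basis element of this complex is determined by the set of vertices at which it has the factor $z_v'$. The sets which occur are exactly the independent sets of $\ca{G}$. So this is the augmented chain complex of $K$ with a shift of degree, and the theorem follows.
\end{proof}

\begin{cor}
Every finitely generated abelian group is a direct summand of a cohomology group of $M_{\Gamma,\lambda}$ for some spider $\Gamma$ and all simple $\lambda$.
\end{cor}

For the twin we have found torsion classes only, not the whole homology.

\begin{probl}
Compute the Betti numbers and the cohomology ring of $X_n$ for all $n$.
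\end{probl}

\begin{thebibliography}{99}

\bibitem{AyzPer} A.~Ayzenberg, \emph{Space of isospectral periodic tridiagonal matrices}, Algebr. Geom. Topol. 20 (2020), 2957--2994.

\bibitem{AB} A.~Ayzenberg, V.~Buchstaber, \emph{Manifolds of isospectral arrow matrices}, arXiv:1803.10449.

\bibitem{ABhess} A.~Ayzenberg, V.~Buchstaber, \emph{Manifolds of isospectral matrices and Hessenberg varieties}, arXiv:1803.01132.

\bibitem{AS} A.~Ayzenberg, K.~Sorokin, \emph{Topological approach to diagonalization algorithms}, arXiv:2204.06111.

\bibitem{Bar} Yu.~Baryshnikov, \emph{On the cohomology ring of no $k$-equal manifolds}, preprint, 1997.

\bibitem{BW} A.~Bj\"orner, V.~Welker, \emph{The homology of ``$k$-equal'' manifolds and related partition lattices}, Adv. Math. 110 (1995), 277--313.

\bibitem{Dav} M.~W.~Davis, \emph{The homology of a space on which a reflection group acts}, Duke Math. J. 55 (1987), 97--104.

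\bibitem{DJ} M.~W.~Davis, T.~Januszkiewicz, \emph{Convex polytopes, Coxeter orbifolds and torus actions}, Duke Math. J. 62 (1991), 417--451.

\bibitem{DT} N.~Dobrinskaya, V.~Turchin, \emph{Homology of non-$k$-overlapping discs}, arXiv:1403.0881.

\bibitem{Got} D.~H.~Gottlieb, \emph{A certain class of incidence matrices}, Proc. Amer. Math. Soc. 17 (1966), 1233--1237.

\bibitem{Koz} D.~N.~Kozlov, \emph{Complexes of directed trees}, J. Combin. Theory Ser. A 88 (1999), 112--122.

\bibitem{Tomei} C.~Tomei, \emph{The topology of isospectral manifolds of tridiagonal matrices}, Duke Math. J. 51 (1984), 981--996.

\bibitem{Yu} L.~Yu, \emph{A generalization of moment-angle manifolds with non-contractible orbit spaces}, arXiv:2011.10366.

\end{thebibliography}

\end{document}
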